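# Fiat Money, Patience, and Bewley's Efficiency Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies Bewley's conjecture that spot trade with fiat money is nearly efficient when consumers are patient. We allow many goods, aggregate Markov shocks, heterogeneous preferences and sunspots. When Walrasian equilibrium is unique, monetary equilibria become efficient if and only if real balances become negligible relative to lifetime income. This can fail. In a three-consumer economy with a unique Walrasian equilibrium, there are monetary equilibria whose welfare loss does not vanish as the discount factor $\beta$ tends to one. Under a stability condition that covers the standard classes of economies, monetary equilibria exist and all of them become efficient. With strict stability and independent shocks, the loss is of exact order $(1-\beta)^{2/3}$.

## Section 1. Introduction

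### Section 1.1. Motivating question

A patient consumer facing temporary shocks can insure himself by holding money. This suggests that a constant stock of fiat money can nearly replace a complete set of contingent markets. The conjecture goes back to Bewley (1980, 1983). Green and Zhou (2005) proved it for economies with a single good and idiosyncratic, temporary shocks.

With several goods or aggregate risk, the argument from self-insurance is incomplete. The return on money is then endogenous and risky, and relative prices move with the distribution of money. Indeed, when the store of value is a short-lived bond, Levine and Zame (2002) show by example that patience need not deliver efficiency once there are several goods, or once there is aggregate risk and the wrong assets are traded. To our knowledge, the corresponding question for fiat money has remained open.

### Section 1.2. The aim of this paper

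We work in Bewley's setting, with finitely many consumers and no interest on money. The conjecture has a strong form, that *every* monetary equilibrium is nearly efficient, and a weak form, that *some* monetary equilibrium is. We obtain three main results.

First, we find what efficiency depends on. Whenever barter is inefficient, patient consumers can sustain a monetary equilibrium, and in every such equilibrium the marginal utility of money is nearly constant from one date to the next. This does not by itself give efficiency. Equilibrium approaches the set of Walrasian allocations if and only if $(1-\beta)$ times real balances tends to zero. Thus efficiency can fail, even with a unique Walrasian equilibrium, only if money is worth too much.

Second, the strong form of the conjecture is false. We construct an economy with a unique Walrasian equilibrium in which consumers take turns running out of money. The cycle lengthens as they become patient, but its amplitude does not shrink.

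Third, both forms are true under a stability condition. It holds with separable utility and relative risk aversion at most one, with common isoelastic utility, with ex ante identical consumers, and with two consumers and a unique Walrasian equilibrium. With strict stability and independent shocks, every monetary equilibrium has real balances of order $(1-\beta)^{-1/3}$ and a welfare loss of order $(1-\beta)^{2/3}$.

We do not decide the weak form for economies that violate the stability condition.

## Section 2. The model: money with many goods and aggregate risk

### 2.1 The environment

There are $I\ge2$ consumers and $L$ perishable goods, and time is $t=0,1,\dots$. The state $s_t$ follows an irreducible Markov chain on a finite set, with transition matrix $P$ and stationary distribution $\pi$. Information is an event tree with respect to which $s_t$ is Markov. Each node has finitely many successors, all of positive probability. Prices may therefore depend on the whole history and on sunspots.

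Consumer $i$ receives the endowment $e_i(s_t)\gg0$, and $e(s)=\sum_i e_i(s)$. The common discount factor is $\beta\in[1/2,1)$. We write

$$\rho=1-\beta,\qquad \langle X_t\rangle=\rho\sum_{t\ge0}\beta^tEX_t .$$

Consumer $i$ has utility $U_i=\langle u_i(x_{it},s_t)\rangle$.

**Assumption 1.** Each $u_i(\cdot,s)$ is $C^3$ on $\mathbb R^L_{++}$, with $Du_i\gg0$ and $D^2u_i$ negative definite, and $|Du_i(x,s)|\to\infty$ as $x$ approaches a boundary point. It is extended to $\mathbb R^L_+$ by upper semicontinuity, possibly with the value $-\infty$.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend on utilities, endowments and $P$, but not on $\beta$, the tree, the initial money holdings or the equilibrium.

### 2.2 The behavior of consumers and monetary equilibrium

The only asset is one unit of fiat money, with initial holdings $m_{i,-1}\ge0$. At money prices $p_t$, the budget constraint is

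(1) $\quad p_t\cdot x_{it}+m_{it}=p_t\cdot e_i(s_t)+m_{i,t-1},\qquad m_{it}\ge0.$

A *monetary equilibrium* consists of prices and optimal plans such that all markets clear and prices are bounded away from zero and infinity on the tree. These bounds may depend on $\beta$ and on the equilibrium.

Equilibrium consumption is interior (Appendix A1). With $\mu_{it}>0$ denoting the marginal utility of money, the first-order conditions are

(2) $\quad Du_i(x_{it},s_t)=\mu_{it}p_t,$

(3) $\quad \mu_{it}\ge\beta E_t\mu_{i,t+1},\quad$ with equality if $m_{it}>0$.

### 2.3 Welfare weights and Walrasian equilibrium

For $\lambda\gg0$, let $x(\lambda,s)$ maximize $\sum_i\lambda_iu_i(x_i,s)$ subject to $\sum_ix_i=e(s)$, as in Negishi (1960). The solution is interior and $C^2$ in $\lambda$. Its supporting price is $p(\lambda,s)=\lambda_iDu_i(x_i(\lambda,s),s)$. Saving, measured in utility, is

$$z_i(\lambda,s)=Du_i(x_i(\lambda,s),s)\cdot\big(e_i(s)-x_i(\lambda,s)\big).$$

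It is homogeneous of degree zero in $\lambda$, and $\sum_i\lambda_iz_i=0$.

By (2), an equilibrium allocation is $x(\lambda_t,s_t)$ with $\lambda_{it}=1/\mu_{it}$, and $p_t=p(\lambda_t,s_t)$. Let $w_t=\lambda_t/\sum_j\lambda_{jt}$ be the normalized welfare weights. Then (1) becomes

(4) $\quad \mu_{it}(m_{it}-m_{i,t-1})=z_i(w_t,s_t),\qquad m_{it}\ge0.$

Conversely, any solution of (3) and (4) with $\mu$ bounded away from zero and infinity is a monetary equilibrium (Appendix A1).

Let $\bar z(w)=\sum_s\pi(s)z(w,s)$, and let $W$ be the set of zeros of $\bar z$ in the open simplex. These are the weights of the Walrasian equilibria of the complete-markets economy with utilities $\sum_s\pi(s)u_i(x_i(s),s)$ and endowments $e_i(\cdot)$. This economy is our benchmark.

If $z(w,s)=0$ for all $s$, barter within each period supports an efficient allocation, and money is not needed. We exclude this case.

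**Assumption 2.** There is no $w\gg0$ with $z(w,s)=0$ for all $s$.

We measure the value of money by $M_t=\sum_i\mu_{it}$.

**Lemma 1** *There is a constant $R\ge1$ such that $z_i(\lambda,s)\le0$ implies $\lambda_j\le R\lambda_i$ for all $j$. In every monetary equilibrium, $\mu_{it}\le R\mu_{jt}$ and $M_t\le C/\rho$ at every node.*

The proof is in Appendix A1. Hence $w_t$ stays in the compact convex set $K=\{w:\sum_i w_i=1,\ w_i\le Rw_j\text{ for all }i,j\}$, which also contains $W$. It follows that $M_t$ lies within constant factors of $1/(p_t\cdot e(s_t))$. We therefore call $M_t$ real balances. The product $\rho M_t$ measures real balances relative to lifetime income.

Summing (4) by parts and using (3) gives the lifetime budget constraint

(5) $\quad \langle z_i(w_t,s_t)\rangle=-\rho\,\mu_{i0}m_{i,-1}.$

By Lemma 1, $cM_0\le\sum_i\mu_{i0}m_{i,-1}\le M_0$.

### 2.4 Dynamics of the marginal utility of money

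Let $r_{it}=\beta\mu_{i,t+1}/\mu_{it}$ and $H_t=\sum_i\log\mu_{it}$. Define

(6) $\quad D_t=-\sum_iE_t\log r_{it}=H_t-E_tH_{t+1}+I\log(1/\beta).$

We have $E_tr_{it}\le1$ by (3), and $r-1-\log r\ge c\min\{1,(\log r)^2\}$ for all $r>0$. Therefore

(7) $\quad 0\le-E_t\log r_{it}\le D_t,\qquad E_t\min\Big\{1,\sum_i(\log r_{it})^2\Big\}\le CD_t.$

Let $M_*>0$ be any lower bound for $M_t$ on the tree, and put

$$\varepsilon=\rho\,\big(1+\log(M_0/M_*)\big).$$

By Lemma 1, $|H_t-I\log M_t|\le C$. Also $\sum_t\beta^tE(H_t-H_{t+1})\le H_0-\inf H$. Summing (6) and using (7), we obtain

(8) $\quad \langle D_t\rangle\le C\varepsilon,\qquad \langle|w_{t+1}-w_t|^2\rangle\le C\varepsilon.$

To use (8), we need a lower bound on the value of money that is uniform in $\beta$.

### 2.5 Existence of equilibrium

**Proposition 1 Existence and a floor on the value of money**

*Under Assumptions 1 and 2, there is $\beta_0<1$ such that, for all $\beta\ge\beta_0$ and all initial money holdings, a monetary equilibrium exists. Every monetary equilibrium satisfies $M_t\ge c$ at every node.*

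The proof is in Appendix A2. From now on we maintain Assumptions 1 and 2 and take $\beta\ge\beta_0$. Since $c\le M_t\le C/\rho$, taking $M_*=\inf M_t$ gives $\varepsilon\le C\rho\log(1/\rho)$. With (7) and (8), this yields the following Proposition.

**Proposition 2 The permanent income hypothesis in general equilibrium**

*In every monetary equilibrium,*

$$\Big\langle\min\Big\{1,\sum_i\Big(\log\frac{\mu_{i,t+1}}{\mu_{it}}\Big)^2\Big\}\Big\rangle\le C\rho\log(1/\rho).$$

Because the weights move slowly, the shocks average out.

**Lemma 2** *Let $f(w,s)$ be Lipschitz in $w\in K$, and let $\bar f(w)=\sum_s\pi(s)f(w,s)$. Then, with $C$ depending also on $f$,*

$$|\langle f(w_t,s_t)-\bar f(w_t)\rangle|\le C\big(\rho+\langle|w_{t+1}-w_t|\rangle\big)\le C\sqrt\varepsilon.$$

### 2.6 Welfare implications

The *welfare loss* $\Lambda$ of an equilibrium is the supremum of the numbers $\ell$ such that some feasible allocation gives every consumer at least $U_i+\ell$. Let $V=\langle|w_t-\langle w_t\rangle|^2\rangle$ be the variance of the weights.

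**Lemma 3** *In every monetary equilibrium, $cV\le\Lambda\le CV$.*

Lemmas 2 and 3 are proved in Appendix A3. Efficiency thus requires the weights to be nearly constant over the whole horizon, while Proposition 2 controls them only from one date to the next. The link between the two is the following estimate, proved in Appendix A4:

(9) $\quad \langle|\bar z(w_t)|^2\rangle\le C\big(\rho M_0+\sqrt\varepsilon\big).$

Intuitively, at non-Walrasian weights some consumer runs down his money. This can continue for a substantial part of his life only if money is a substantial part of his wealth.

**Proposition 3 Efficiency and the size of real balances**

*Consider any sequence of monetary equilibria with $\beta\to1$ and arbitrary initial conditions.*

*(3-i) $\langle\operatorname{dist}(w_t,W)\rangle\to0$ if and only if $\rho M_0\to0$.*

*(3-ii) If $\Lambda\to0$, then $\rho M_0\to0$.*

*(3-iii) If Walrasian equilibrium is unique, then $\Lambda\to0$ if and only if $\rho M_0\to0$.*

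**Proof.** If $\rho M_0\to0$, then (9) and the compactness of $K$ give $\langle\operatorname{dist}(w_t,W)\rangle\to0$. Conversely, if this distance vanishes, then $\langle z_i(w_t,s_t)\rangle\to0$ by Lemma 2, and (5) gives $\rho M_0\to0$.

Suppose $\Lambda\to0$. By Lemma 3, every subsequence has a further subsequence along which $\langle|w_t-\hat w|\rangle\to0$ for some $\hat w\in K$. By (5) and Lemma 2, $\bar z_i(\hat w)\le0$ for all $i$. Since $\hat w\cdot\bar z(\hat w)=0$ and $\hat w\gg0$, we have $\hat w\in W$. Hence (3-i) gives (3-ii). Finally, (3-iii) follows from (3-i), (3-ii) and Lemma 3. ∎

## Section 3. Inefficient equilibria with patient consumers and a unique Walrasian equilibrium

At given prices, a consumer with a higher marginal utility of money saves more. In general equilibrium, his lower demand may depress the price of what he sells so much that he saves less. We use this effect to build a cycle, in a variant of the economies of Scarf (1960) and Gale (1963).

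***The economy***

There are three consumers, indexed modulo 3, and four goods, each with aggregate endowment one. Utilities are

$$u_i(x)=-\tfrac14\sum_{l=1}^4a_{il}^5x_l^{-4}.$$

Let $\eta>0$ be small. For goods $l=1,2,3$, set $a_{ll}=9$, $a_{l+1,l}=1$ and $a_{l+2,l}=\eta$. The mean endowment of good $l$ is $\bar e_{ll}=1-2\eta$ for consumer $l$ and $\eta$ for each of the others. For good 4, set $a_{i4}=\eta$ and $\bar e_{i4}=1/3$. The shocks, specified below, only redistribute endowments.

Write $\tau_i=\lambda_i^{1/5}$ and $Q_l=\sum_ja_{jl}\tau_j$. Then $x_{il}=a_{il}\tau_i/Q_l$ and $p_l=Q_l^5$. Mean saving in money is

$$\sigma_i=\lambda_i\bar z_i=\sum_l\big(\bar e_{il}Q_l^5-a_{il}\tau_iQ_l^4\big),$$

which is a polynomial in $(\tau,\eta)$ and satisfies $\sum_i\sigma_i=0$. At $\eta=0$ it reduces to

(10) $\quad \sigma_i=N(\tau_i,\tau_{i+1})-N(\tau_{i-1},\tau_i),\qquad N(a,b)=b(9a+b)^4.$

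***Uniqueness of Walrasian equilibrium***

First let $\eta=0$, and let $\tau$ range over the closed simplex. A zero of $\sigma$ requires the three numbers $N(\tau_i,\tau_{i+1})$ to be equal. Since $N(a,b)=0$ exactly when $b=0$, all $\tau_i$ are then positive. For positive arguments, $N$ is strictly increasing in both. Hence $\tau_1>\tau_2$ implies in turn $\tau_2<\tau_3$, $\tau_3>\tau_1$ and $\tau_1<\tau_2$, a contradiction. The reverse inequality is excluded in the same way, so $\tau_1=\tau_2=\tau_3$.

This zero is regular. At equal weights, the partial derivatives of $N$ are in the ratio $36:14$. A vector $h$ with $\sum_i h_i=0$ in the kernel of $D\sigma$ makes $36h_i+14h_{i+1}$ independent of $i$, and hence zero. Going around the cycle gives $h=0$.

By the implicit function theorem and compactness, the zero remains unique for small $\eta>0$. By cyclic symmetry, it remains at equal weights.

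***The shocks***

At $\tau^\circ=(4,2,1)$ we have

$$N(4,2)=4170272,\qquad N(2,1)=130321,\qquad N(1,4)=114244.$$

By (10), the savings $\sigma^\circ$ at $\tau^\circ$ satisfy

(11) $\quad \sigma_1^\circ>0,\qquad\sigma_2^\circ<0,\qquad\sigma_3^\circ<0$

when $\eta=0$. Fix $\eta>0$ small enough to preserve (11) and uniqueness, and to keep $Q_1,Q_2,Q_3$ unequal at $\tau^\circ$.

Choose $\kappa$ so that $v=(1,1,1,-\kappa)$ satisfies $p\cdot v=0$ at $\tau^\circ$. By symmetry and homogeneity, $p\cdot v=0$ at all multiples of all cyclic permutations of $\tau^\circ$. Let $s_t$ be independent and uniform on $\{1,2,3\}$, and set

$$e_i(s)=\bar e_i+\nu\big(\mathbf 1\{s=i\}-\tfrac13\big)v,$$

with $\nu>0$ small enough that endowments are positive.

Both $Q_1+Q_2+Q_3$ and $Q_4$ are proportional to $\sum_i\tau_i$. Strict convexity of the fifth power therefore gives $p\cdot v<0$ at equal weights. So saving depends on the state at the only Walrasian equilibrium, and Assumption 2 holds.

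***The cycle***

Let $\beta=32^{-1/n}$ for an integer $n\ge5$. Give the consumers the initial money holdings $(0,\sigma_1^\circ,-\sigma_3^\circ)/(\sigma_1^\circ-\sigma_3^\circ)$. For $0\le t<n$, set

$$\lambda_t=q\beta^t(1024,32,1),\qquad\text{where}\quad q\sum_{t<n}\beta^t=\frac1{\sigma_1^\circ-\sigma_3^\circ}.$$

Consumer $i$ saves $q\beta^t\sigma_i^\circ$ at date $t$, whatever the shock. Holdings move monotonically, and after $n$ periods they are $(\sigma_1^\circ,-\sigma_3^\circ,0)/(\sigma_1^\circ-\sigma_3^\circ)$. Hence they stay nonnegative.

Consumers $(3,1,2)$ now hold what consumers $(1,2,3)$ held at the start. Repeat the construction with the roles shifted in this way, and continue forever. Then (4) holds at all dates, and (3) holds with equality within each block of $n$ periods.

It remains to check (3) at the end of a block. We have $\beta\lambda_{n-1}=q(32,1,1/32)$ and $\lambda_n=q(32,1,1024)$. Thus (3) holds with equality for consumers 1 and 2. It holds with strict inequality for consumer 3, who has no money.

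The path has period $3n$, so it is a monetary equilibrium. Moreover, $\rho/q=\frac{31}{32}(\sigma_1^\circ-\sigma_3^\circ)$, so $\rho M_0$ is a positive constant independent of $n$. Applying (3-ii) to subsequences gives the following Proposition.

**Proposition 4 Failure of the strong form of the conjecture**

*There is an economy with three consumers, four goods and independent shocks that satisfies Assumptions 1 and 2 and has a unique Walrasian equilibrium, with the following property. For fixed initial money holdings and a sequence $\beta\to1$, it has monetary equilibria with periodic prices whose welfare loss is bounded away from zero.*

## Section 4. Stability, efficiency, and the speed of convergence

The cycle is ruled out by the following condition.

**Assumption 3 (stability).** There is $w^*\in W$ such that $F(w)\equiv w^*\cdot\bar z(w)>0$ for all $w\ne w^*$ in the open simplex. Stability is *strict* if also $F(w)\ge c|w-w^*|^2$ near $w^*$.

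This is the weak axiom at equilibrium for the map $\bar z$. It says that the adjustment $\dot\lambda=\bar z(\lambda)$, which raises the weights of those who save, moves $\lambda$ closer to $w^*$. It implies $W=\{w^*\}$.

Multiply (5) by $w_i^*$, sum over $i$, and apply Lemma 2. This gives

(12) $\quad \langle F(w_t)\rangle+c\rho M_0\le C\big(\rho+\langle|w_{t+1}-w_t|\rangle\big)\le C\sqrt\varepsilon.$

Under Assumption 3, both terms on the left are nonnegative, so both vanish as $\beta\to1$. With Proposition 3, this proves the first part of the next Proposition. The other parts are proved in Appendix A5.

**Proposition 5 Efficiency of monetary exchange under stability**

*(5-i) Under Assumption 3, $\langle|w_t-w^*|\rangle\to0$ and $\Lambda\to0$ as $\beta\to1$, uniformly over all monetary equilibria and initial conditions.*

*(5-ii) Under strict stability, $\Lambda\le C(\rho\log(1/\rho))^{2/3}$.*

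*(5-iii) Under strict stability with independent and identically distributed shocks, for $\beta$ close to one, every monetary equilibrium satisfies*

$$c\rho^{2/3}\le\Lambda\le C\rho^{2/3},\qquad c\rho^{-1/3}\le M_t\le C\rho^{-1/3}\ \text{ at every node.}$$

Together with Proposition 1, this establishes both forms of the conjecture in the following cases, which are verified in Appendix A6.

**Corollary** *Assumption 3 holds in each of the following cases, and stability is strict in (b), (c) and (d).*

*(a) There are two consumers and Walrasian equilibrium is unique.*

*(b) Utilities are additively separable across goods, with relative risk aversion at most one.*

*(c) Consumers share a utility function with $Du(\alpha x,s)=\alpha^{-\gamma}Du(x,s)$ for all $\alpha>0$ and some $\gamma>0$.*

*(d) An aggregate state $\xi(s)$ determines utilities and aggregate endowments, and the conditional mean endowments $E_\pi[e_i\mid\xi]$ form a Pareto optimal allocation.*

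Cases (a) to (c) allow arbitrary aggregate risk. Case (d) includes consumers with the same utility and the same conditional mean endowment, again with any number of goods and any aggregate risk.

## Section 5. Discussions

### Discussion 1. Concerning the definition of equilibrium

The upper bound on prices excludes equilibria in which money is worthless or becomes so through hyperinflation. Without it, the strong form would fail for the trivial reason that barter is an equilibrium. The failure in Proposition 4 is of a different kind. Money keeps its value, real balances are as large in order as Lemma 1 permits, and the permanent income hypothesis holds.

### Discussion 2. What remains open

Proposition 4 does not say that all monetary equilibria of that economy are inefficient. Whether a nearly efficient one always exists without Assumption 3 is open. When Walrasian equilibrium is unique, Proposition 3 reduces this question to finding equilibria with $\rho M_0\to0$. We also chose the shocks in Section 3 so that they leave prices on the cycle unchanged, and we do not claim robustness to arbitrary perturbations of the shocks.

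### Discussion 3. Related literature

The model is that of Bewley (1980, 1983), who studies existence and the difficulty of reaching efficiency by paying interest on money. Levine (1989) shows that money is valued by patient traders when barter equilibrium is unique and inefficient. Proposition 1 reaches this conclusion in our smooth setting without uniqueness.

Yaari (1976), Schechtman (1976) and Bewley (1977) establish versions of the permanent income hypothesis for a consumer facing given prices. In Proposition 2, prices are endogenous and need not be stationary. Cube-root money demand is familiar from the partial equilibrium cash management model of Miller and Orr (1966).

The closest papers are Green and Zhou (2005) and Levine and Zame (2002). Green and Zhou have one good and privately observed idiosyncratic shocks. Our finite economy does not literally contain their model, but it removes the restrictions on goods and aggregate risk, covers all monetary equilibria, and gives the exact rate. Levine and Zame handle aggregate risk when traders share an isoelastic utility function and suitable assets are traded. Case (c) of the Corollary shows that fiat money alone suffices for such traders.

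Bewley (1986) and Woodford (1988) show that borrowing constraints can generate cycles among infinitely lived agents. Proposition 4 adds that such cycles can keep their amplitude as $\beta\to1$ in an exchange economy with a unique Walrasian equilibrium. The stability of adjustment in welfare weights was studied by Mantel (1971).

## Section 6. Conclusion

We draw three conclusions about money as a substitute for complete markets. First, patience always makes the marginal utility of money move slowly, but equilibrium becomes Walrasian only when real balances are negligible relative to lifetime income. Second, uniqueness of Walrasian equilibrium does not guarantee this, so the strong form of Bewley's conjecture is false. Third, stability does guarantee it, with many goods and aggregate risk, and the loss then vanishes at the rate $(1-\beta)^{2/3}$ when stability is strict and shocks are independent.

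## Appendix

### A1. First-order conditions and proof of Lemma 1

Let $C_0=\max_{i,s}[u_i(e(s),s)-u_i(e_i(s),s)]$. By concavity, $-z_i\le C_0$.

*Interiority.* Equilibrium utility is finite at every node, because autarky is affordable and consumption is bounded. Mix the equilibrium plan with weight $\alpha$ on the plan that consumes $e_i$ and keeps $m_{i,-1}$. This costs at most $\alpha C_0$ per period. At a node with boundary consumption, the gain has infinite slope at $\alpha=0$. Hence consumption is interior, and (2) and (3) follow from perturbations at a node and its successors.

*Sufficiency.* Suppose (3) and (4) hold with $\mu$ bounded away from zero and infinity. Then $p_t=p(\lambda_t,s_t)$ is bounded in the same way, and markets clear. For any affordable plan $x'$, concavity and summation by parts give

$$\sum_{t\le T}\beta^tE[u_i(x'_{it},s_t)-u_i(x_{it},s_t)]\le\beta^TE\mu_{iT}m_{iT}\to0.$$

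*The constant $R$.* Write $g_j=Du_j(x_j(\lambda,s),s)$ and suppress $s$. If $z_i\le0$, then

$$g_i\cdot e_i/2\le g_i\cdot(x_i-e_i/2)\le u_i(e)-u_i(e_i/2),$$

so $|g_i|\le C$. For every $j$, we have $g_j\cdot2e\ge u_j(2e)-u_j(e)>0$, so $|g_j|\ge c$. Hence $\lambda_j/\lambda_i=|g_i|/|g_j|\le R$.

*Equilibrium bounds.* We use a scaling deviation of the kind in Kamihigashi (2002). At a given node, let consumer $i$ spend an extra $\alpha m_{it}$. Thereafter let him hold $(1-\alpha)m_i$ and consume $(1-\alpha)x_i+\alpha e_i$. This is affordable. It gains $\alpha\mu_{it}m_{it}+o(\alpha)$ now and loses at most $\alpha C_0$ in each later period. Hence

(A-1) $\quad \mu_{it}m_{it}\le C_0/\rho.$

Let $\theta\le\infty$ be the first date from $t$ on at which $z_i\le0$. For $t\le k<\theta$ we have $m_{ik}\ge m_{it}>0$. So (3) holds with equality at these dates, and $\mu_{ik}\le C_0/(\rho m_{it})$. Optional stopping gives

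$$\mu_{it}=E_t[\beta^{\theta-t}\mu_{i\theta};\theta<\infty]\le R\,E_t[\beta^{\theta-t}\mu_{j\theta};\theta<\infty]\le R\mu_{jt},$$

where the last step uses that $\beta^k\mu_{jk}$ is a nonnegative supermartingale. Some consumer holds at least $1/I$ units of money, so (A-1) gives $M_t\le C/\rho$. ∎

### A2. Proof of Proposition 1

*The floor.* Choose $n$ so that, from any state, the chain visits all states within $n$ steps with probability at least $c$. Take a node with $H_t\le\inf H+\rho$. By (6), $\sum_{k<n}E_tD_{t+k}\le C\rho$.

By (7), for small $\rho$ there is a path from this node that visits all states and along which $\mu_{i,t+k}/\mu_{it}=1+O(\sqrt\rho)$ for all $i$ and $k\le n$. Money holdings lie in $[0,1]$, so (4) gives $|z_i(w_{t+k},s_{t+k})|\le\mu_{i,t+k}$. Consequently

$$\max_{i,s}|z_i(w_t,s)|\le2M_t+C\sqrt\rho.$$

By Assumption 2, the left side has a positive minimum on $K$. Thus $M_t\ge c$ at this node when $\rho$ is small. Since $H$ is nearly minimal there, the same bound holds everywhere with a smaller $c$.

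*Finite horizon.* Fix $T$ and set $\mu_{iT}=b\equiv2^n$. Given numbers $k_{it}\in[0,N]$ at the nodes with $t<T$, define $\mu_{it}=k_{it}+\beta E_t\mu_{i,t+1}$. Define $m_{it}$ by the equation in (4), allowing negative values. By Brouwer's theorem, the map sending $k$ to the projection of $k-m$ on the cube has a fixed point. There, $k_{it}<N$ implies $m_{it}\ge0$, and $k_{it}>0$ implies $m_{it}\le0$.

We show that $k<N$ when $N$ is large. At each node some consumer $j$ has $z_j\le0$. Then $|p_t|\le C\lambda_{jt}\le C/(\beta^Tb)$ by A1, so $|m_{it}|\le B$ for some $B$ independent of $N$. Since $k_{it}m_{it}\le0$ and $-z_i\le C_0$,

$$\mu_{it}m_{it}\le\beta E_t[\mu_{i,t+1}m_{i,t+1}]+C_0\quad(t<T-1),\qquad\mu_{i,T-1}m_{i,T-1}\le bB.$$

Hence $\mu_{it}m_{it}\le C_0/\rho+bB$. As money holdings sum to one, $\min_j\mu_{jt}$ is bounded independently of $N$.

If $k_{it}=N$ somewhere, take the first such node for consumer $i$ along a path. There $m_{i,t-1}\ge0\ge m_{it}$, so $z_i\le0$ and $N\le\mu_{it}\le R\min_j\mu_{jt}$. This is impossible for large $N$. Thus (3) and (4) hold for $t<T$, and we may take $B=1$.

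*The limit.* The stopping argument of A1, stopped at $\min\{\theta,T\}$, gives $\mu_{it}\le R\mu_{jt}$. Hence $M_t\le C/\rho$. At nodes within $n$ dates of $T$, we have $\mu_{it}\ge\beta^nb\ge1$. If $H$ is minimized at an earlier node, the floor argument applies. In both cases $M_t\ge c$ everywhere, uniformly in $T$.

A diagonal subsequence as $T\to\infty$ converges to a solution of (3) and (4) with the same bounds. By A1, it is a monetary equilibrium. ∎

### A3. Proofs of Lemmas 2 and 3

*Lemma 2.* Since $P$ is irreducible, there is $g(w,s)$, Lipschitz in $w$, with

$$g(w,s)-\sum_{s'}P(s,s')g(w,s')=f(w,s)-\bar f(w).$$

Hence $\langle f(w_t,s_t)-\bar f(w_t)\rangle$ equals

$$\langle g(w_t,s_t)-g(w_{t+1},s_{t+1})\rangle+\langle g(w_{t+1},s_{t+1})-g(w_t,s_{t+1})\rangle.$$

The first term is $O(\rho)$ by telescoping. The second is at most $C\langle|w_{t+1}-w_t|\rangle$ in absolute value. Now use (8). ∎

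*Lemma 3.* Let $\hat w=\langle w_t\rangle\in K$. The function

$$w\mapsto\sum_i\hat w_i\big[u_i(x_i(\hat w,s),s)-u_i(x_i(w,s),s)\big]$$

is $C^2$ and attains its minimum, zero, at $\hat w$. It is therefore at most $C|w-\hat w|^2$. No feasible allocation raises $\hat w\cdot U$ by more than the average of this function, so $\Lambda\le CV$.

For the converse, the set of utility vectors lying weakly below feasible ones is convex, and $U+\Lambda\mathbf 1$ is not in its interior. So there is $v$ in the closed simplex with $v\cdot U'\le v\cdot U+\Lambda$ for all feasible $U'$.

At each node let $d_t=\max_iv_i/w_{it}-\min_iv_i/w_{it}$. This is bounded, and $d_t\ge c|v-w_t|$. Transfer a quantity $\alpha d_t$ of good 1 from a consumer attaining the minimum to one attaining the maximum. Since $Du_i=p(w_t,s_t)/w_{it}$, the sum $\sum_i v_iu_i$ rises by at least $(c\alpha-C\alpha^2)d_t^2$. For a small constant $\alpha$, we obtain $\Lambda\ge c\langle|w_t-v|^2\rangle\ge cV$. ∎

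### A4. Proof of (9)

Fix $i$. On the convex cone $\mathcal C=\{\mu\gg0:\mu_j\le R\mu_k\text{ for all }j,k\}$, define

$$f(\mu)=\mu_i\,\bar z_i(1/\mu_1,\dots,1/\mu_I),\qquad G(\mu)=\prod_j\mu_j^{1/I}.$$

Both are $C^2$ and homogeneous of degree one, so both Hessians annihilate $\mu$. Moreover, $DG\gg0$ and $D^2G$ is negative definite on the orthogonal complement of $\mu$. By compactness of a section of $\mathcal C$, there is a constant $A$ such that both functions $AG\pm f$ are concave with nonnegative gradient on $\mathcal C$.

For either function $h$, (3) and Jensen's inequality give

$$h(\mu_t)\ge h(\beta E_t\mu_{t+1})\ge\beta E_th(\mu_{t+1}).$$

Writing $f_t=f(\mu_t)$ and $G_t=G(\mu_t)$, it follows that

$$|f_t-\beta E_tf_{t+1}|\le A\,(G_t-\beta E_tG_{t+1}).$$

By (4), $\bar z_i(w_t)z_i(w_t,s_t)=f_t(m_{it}-m_{i,t-1})$. Summing by parts and using $0\le m_{it}\le1$,

$$\sum_t\beta^tE\big[\bar z_i(w_t)z_i(w_t,s_t)\big]=-f_0m_{i,-1}+\sum_t\beta^tE\big[m_{it}(f_t-\beta E_tf_{t+1})\big]\le|f_0|+AG_0\le CM_0.$$

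Multiply by $\rho$ and apply Lemma 2 to the function $\bar z_i(w)z_i(w,s)$. ∎

### A5. Proof of (5-ii) and (5-iii)

*Step 1: the upper bound.* Let $\delta^2=\langle|w_t-w^*|^2\rangle$. We claim that

(A-2) $\quad \langle|w_{t+1}-w_t|\rangle\le C\sqrt{\varepsilon\delta}.$

This is trivial if $\delta=0$. Otherwise fix $i$, and let $y_t=\log(w_{it}/w_{1t})-\log(w_i^*/w_1^*)$ and $\Delta_t=y_{t+1}-y_t$. Since $\Delta_t=\log r_{1t}-\log r_{it}$, (7) gives $|E_t\Delta_t|\le D_t$.

Define $h$ by $h(0)=h'(0)=0$ and $h''(y)=\delta/(\delta+|y|)^2$. Then $|h'|\le1$, so $h(y_t)$ is bounded. With $B_t=\delta+|y_t|+|y_{t+1}|$, Taylor's formula gives

$$E_th(y_{t+1})-h(y_t)\ge-D_t+\tfrac12E_t\big[\delta\Delta_t^2/B_t^2\big].$$

Averaging and using (8), we get $\langle\delta\Delta_t^2/B_t^2\rangle\le C\varepsilon$. Also $\langle B_t^2\rangle\le C\delta^2$. The Cauchy–Schwarz inequality gives $\langle|\Delta_t|\rangle^2\le C\varepsilon\delta$. On $K$, the weights are Lipschitz functions of their log ratios, so (A-2) follows.

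Under strict stability, $F\ge c|w-w^*|^2$ on $K$. So (12) and (A-2) give $\delta^2+\rho M_0\le C(\rho+\sqrt{\varepsilon\delta})$. Since $\rho\le\varepsilon\le C$,

(A-3) $\quad V\le\delta^2\le C\varepsilon^{2/3},\qquad\rho M_0\le C\varepsilon^{2/3}.$

With Lemma 3, this proves (5-ii).

*Step 2: finite balances cannot absorb independent shocks.* Let the shocks be independent and identically distributed. We claim that if $M_0\le C\rho^{-1/3}$ and $\rho$ is small, then

(A-4) $\quad V\ge c/M_0^2.$

Let $\hat w=\langle w_t\rangle$, and let $N=\lceil A^2M_0^2\rceil$, where the constant $A$ is chosen below. For small $\rho$, we have $N\le1/\rho$. Since $\beta^t\ge1/4$ for $t\le1/\rho$, some block $J$ of $N$ consecutive dates in $[1,1/\rho]$ satisfies

$$E\sum_{t\in J}|w_t-\hat w|\le CN\sqrt V.$$

By Assumption 2, some $i$ has $\sum_s\pi(s)z_i(\hat w,s)^2\ge c$. The sum $Y=\sum_{t\in J}z_i(\hat w,s_t)$ of bounded independent terms then satisfies $EY^2\ge cN$ and $EY^4\le C(EY^2)^2$. By the Paley–Zygmund inequality, $|Y|\ge c_1\sqrt N$ with probability at least $c_2$, for constants $c_1,c_2>0$ independent of $A$.

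Now consider actual saving, $Z=\sum_{t\in J}z_i(w_t,s_t)$. By (4),

$$Z=\sum_{t\in J}\big(\mu_{it}m_{it}-\mu_{i,t-1}m_{i,t-1}\big)-\sum_{t\in J}m_{i,t-1}(\mu_{it}-\mu_{i,t-1}).$$

By (3), $E\mu_{it}\le4M_0$ for $t\le1/\rho$. So the first sum has $L^1$ norm at most $CM_0$. Also,

$$|E_{t-1}\mu_{it}-\mu_{i,t-1}|\le(\mu_{i,t-1}-\beta E_{t-1}\mu_{it})+\rho E_{t-1}\mu_{it},$$

and the expectations of the right side sum over $J$ to at most $CM_0$. Hence the martingale part of $\mu_i$ on $J$ also has $L^1$ norm at most $CM_0$.

Burkholder (1966) shows that the transform of a martingale $X$ by a predictable process bounded by one exceeds $x$ in absolute value with probability at most $C\sup_kE|X_k|/x$. Therefore $\Pr(|Z|>x)\le CM_0/x$.

Choose $A$ so that this bound is at most $c_2/2$ at $x=c_1\sqrt N/2$. Then

$$c\sqrt N\le E|Y-Z|\le CN\sqrt V.$$

Since $M_0\ge c$, we have $N\le CM_0^2$, and (A-4) follows.

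*Step 3: removing the logarithm.* The continuation from any node is a monetary equilibrium, so (A-3) and (A-4) apply there. Take $M_*=\inf M_t$ over the whole tree.

At a node with $M_t\le2M_*$, we have $\varepsilon\le C\rho$. Then (A-3) gives $M_t\le C\rho^{-1/3}$ and $V\le C\rho^{2/3}$, so (A-4) gives $M_t\ge c\rho^{-1/3}$. Thus $M_*\ge c\rho^{-1/3}$.

At an arbitrary node, (A-3) now shows that $X=\rho^{1/3}M_t$ satisfies $X\le C(1+\log(CX))^{2/3}$. Hence $X\le C$, and so $\varepsilon\le C\rho$. Lemma 3, (A-3) and (A-4) give both bounds on $\Lambda$. ∎

### A6. Proof of the Corollary

Since $w\cdot\bar z(w)=0$, we have $F(w)=(w^*-w)\cdot\bar z(w)$.

(a) By Lemma 1, $\bar z_i>0$ when $w_i$ is small. By uniqueness, $\bar z_1$ has the sign of $w_1^*-w_1$, and $\bar z_2$ has the opposite sign. So $F>0$ for $w\neq w^*$.

(b) Here $z_i=\sum_lu_{il}'(x_{il})(e_{il}-x_{il})$. Each term has a negative derivative in $x_{il}$, and $\partial x_{il}/\partial\lambda_j<0$ for $j\ne i$. Hence $\partial\bar z_i/\partial\lambda_j>0$.

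Arrow, Block and Hurwicz (1959) show that a map of degree zero satisfying Walras' law and this gross substitutes property has $w^*\cdot\bar z(w)>0$ whenever $\bar z(w^*)=0$ and $w$ is not proportional to $w^*$.

For strictness, the matrix $J=D\bar z(w^*)$ satisfies $Jw^*=0$ and $w^{*\top}J=0$. The quadratic part of $F(w^*+h)$ is therefore

$$-h^\top Jh=\tfrac12\sum_{i\ne j}w_i^*w_j^*J_{ij}\Big(\frac{h_i}{w_i^*}-\frac{h_j}{w_j^*}\Big)^2,$$

which is positive for $h\ne0$ with $\sum_i h_i=0$.

(c) We have $x_i=\alpha_ie(s)$, with shares $\alpha_i$ proportional to $w_i^{1/\gamma}$. Let $B=E_\pi[Du(e)\cdot e]$ and $\alpha_i^*=E_\pi[Du(e)\cdot e_i]/B$. Then $\bar z_i=B\alpha_i^{-\gamma}(\alpha_i^*-\alpha_i)$. Thus $F$ is a positive multiple of

$$\sum_i\big[(\alpha_i^*/\alpha_i)^\gamma-1\big](\alpha_i^*-\alpha_i),$$

which is at least $c|\alpha-\alpha^*|^2$.

(d) Write the conditional mean endowments as $x^*=x(w^*,\cdot)$. Since $x(w,s)$ depends on $s$ only through $\xi$, we have $\bar z_i(w)=E_\pi[Du_i(x_i)\cdot(x_i^*-x_i)]$. The vector $w_i^*Du_i(x_i^*)$ is the same for all $i$, so

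$$F(w)=E_\pi\sum_iw_i^*\big(Du_i(x_i)-Du_i(x_i^*)\big)\cdot(x_i^*-x_i).$$

This is positive for $w\ne w^*$. Near $w^*$ it is at least $c|w-w^*|^2$, by strong concavity and because $w$ is a smooth function of $x$. ∎

## References

Arrow, K. J., H. D. Block, and L. Hurwicz (1959). On the stability of the competitive equilibrium, II. *Econometrica* 27.

Bewley, T. (1977). The permanent income hypothesis: A theoretical formulation. *Journal of Economic Theory* 16.

Bewley, T. (1980). The optimum quantity of money. In J. Kareken and N. Wallace (eds.), *Models of Monetary Economies*.

Bewley, T. (1983). A difficulty with the optimum quantity of money. *Econometrica* 51, 1485–1504.

Bewley, T. (1986). Dynamic implications of the form of the budget constraint. In H. Sonnenschein (ed.), *Models of Economic Dynamics*.

Burkholder, D. L. (1966). Martingale transforms. *Annals of Mathematical Statistics* 37.

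Gale, D. (1963). A note on global instability of competitive equilibrium. *Naval Research Logistics Quarterly* 10.

Green, E. J., and R. Zhou (2005). Money as a mechanism in a Bewley economy. *International Economic Review* 46, 351–371.

Kamihigashi, T. (2002). A simple proof of the necessity of the transversality condition. *Economic Theory* 20.

Levine, D. K. (1989). Efficiency and the value of money. *Review of Economic Studies* 56, 77–88.

Levine, D. K., and W. R. Zame (2002). Does market incompleteness matter? *Econometrica* 70, 1805–1839.

Mantel, R. (1971). The welfare adjustment process: Its stability properties. *International Economic Review* 12.

Miller, M. H., and D. Orr (1966). A model of the demand for money by firms. *Quarterly Journal of Economics* 80.

Negishi, T. (1960). Welfare economics and existence of an equilibrium for a competitive economy. *Metroeconomica* 12.

Scarf, H. (1960). Some examples of global instability of the competitive equilibrium. *International Economic Review* 1.

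Schechtman, J. (1976). An income fluctuation problem. *Journal of Economic Theory* 12.

Woodford, M. (1988). Expectations, finance and aggregate instability. In M. Kohn and S.-C. Tsiang (eds.), *Finance Constraints, Expectations, and Macroeconomics*.

Yaari, M. E. (1976). A law of large numbers in the theory of consumer's choice under uncertainty. *Journal of Economic Theory* 12.
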